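\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}}
\def\Frob{{\rm Frob}}
\def\ev{{\rm ev}}
\def\inv{{\rm inv}}
\def\dep{{\rm dp}}
\def\H{{\rm H}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\O{{\cal O}}
\def\p{{\mathfrak p}}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sC{{\mathcal C}}

\title{Gauss sums and the odd order Brauer group\\ of diagonal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ieronymou and Skorobogatov on odd order
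torsion in the Brauer group of a diagonal quartic surface over $\Q$. The two families
with non-zero torsion are found by raising a quartic Gauss sum to the third and
fifth powers. We also simplify the calculation of the resulting Brauer--Manin obstruction.
\end{abstract}

\section{Introduction}

For $a,b,c,d\in\Q^*$ consider the surface $D=[a,b,c,d]$ in $\P^3_\Q$ with equation
$$ax^4+by^4=cz^4+dw^4,$$
and put $\Delta=abcd$. We write $\ov D=D\times_\Q\ov\Q$, denote the absolute Galois group
of a field $k$ by $\Ga_k$, and denote the image of $\Br(\Q)$ in $\Br(D)$ by $\Br_0(D)$.
If $M$ is an abelian group, $M_n$ is its $n$-torsion subgroup and $M_{\rm odd}$
consists of its elements of odd order. Our aim is a simple proof of the main theorem of
E.~Ieronymou and A.N.~Skorobogatov \cite[Thm.~1.1]{IS}.

\begin{theo}\label{main}
For any $a,b,c,d\in\Q^*$ we have
$$\big(\Br(D)/\Br_0(D)\big)_{\rm odd}=\Br(\ov D)_{\rm odd}^{\Ga_\Q}\simeq
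\begin{cases}
\Z/3&\text{if }-3\Delta\in\langle-4\rangle\Q^{*4},\\
\Z/5&\text{if }125\Delta\in\langle-4\rangle\Q^{*4},\\
0&\text{otherwise.}
\end{cases}$$
\end{theo}

The proof in \cite{IS} passes through two Kummer surfaces to a product of elliptic curves.
It then uses the Hecke character of $y^2=x^3-x$, biquadratic reciprocity and the subgroups of
${\rm GL}(2,\F_3)$ and ${\rm GL}(2,\F_5)$. It also depends on the torsion bounds of \cite{ISZ},
a descent theorem from \cite{CS} and M.~Bright's computations \cite{Bright}.
A second proof is due to D.~Gvirtz and Skorobogatov \cite{GS}, whose method covers
$2$-torsion as well. They compute the transcendental lattice from Pham's description of the
integral homology of the Fermat surface, and determine the Galois action on it following
Weil \cite{W} and Pinch and Swinnerton-Dyer \cite{PSD}. For general methods based on complex
multiplication see \cite{N,Va}.

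Our proof is closest to that of \cite{GS}, since it also starts from Weil's point count.
However, we compute no lattice, and we never evaluate a Jacobi sum beyond its norm.
Once $2$ is inverted, an idempotent in the group ring of the diagonal automorphisms splits off the
transcendental cohomology, and this gives the equality in the theorem. Frobenius acts on
the summand by $\chi(\Delta)^{-1}\gamma^4$, where $\chi$ is a quartic character and $\gamma$ is
its normalised Gauss sum. Raising to the $\ell$-th power is additive modulo $\ell$, and
$4=3+1=5-1$. This gives
$$\gamma^4\equiv\chi(-27)\bmod 3,\qquad \gamma^4\equiv\chi(5)\bmod 5,$$
from which the two conditions on $\Delta$ can be read off. Elliptic curves, Kummer surfaces,
biquadratic reciprocity and the results of \cite{Bright,CS,GS,IS,ISZ} are not needed.
The congruence for the $\ell$-th power of a Gauss sum is classical: it is the opening step
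in proofs of reciprocity laws by Gauss, Jacobi and Eisenstein, see \cite[Ch.~6, 9]{IR}.
The idea of bounding the torsion by the fourth powers of two Frobenius elements is
taken from \cite[Prop.~2.1, 4.1]{ISZ}.

We also reprove the second theorem of \cite{IS}. For $\sA\in\Br(D)_\ell$ let
$\ev_{\sA,p}:D(\Q_p)\to\frac1\ell\Z/\Z$ be the map $L\mapsto\inv_p\,\sA(L)$.

\begin{theo}\label{main2}
Let $\ell$ be an odd prime, let $\sA\in\Br(D)_\ell\setminus\Br_0(D)$, and let $p$ be
a prime with $D(\Q_p)\neq\emptyset$.

{\rm (i)} If $p\neq\ell$, then $\ev_{\sA,p}$ is constant.

{\rm (ii)} If $p=\ell$, then $\ev_{\sA,p}$ is surjective, unless $\ell=3$ and three of the
$3$-adic valuations of $a,b,c,d$ are congruent modulo $4$. In this exceptional case
it is constant.
\end{theo}

The exception is missing from \cite[Thm.~1.2]{IS}, which is false as stated for $\ell=3$.
Its authors corrected it in \cite[Thm.~2.3]{IS2}.

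\begin{cor}\label{main3}
Suppose that $D(\A_\Q)\neq\emptyset$. Then $D(\A_\Q)^{\Br(D)_{\rm odd}}\neq\emptyset$.
This set is smaller than $D(\A_\Q)$ exactly when the group in Theorem \ref{main}
is non-zero and we are not in the exceptional case of Theorem \ref{main2}.
\end{cor}

Theorem \ref{main} is proved in Sections \ref{s2}--\ref{s4}. Theorem \ref{main2} and its
corollary are proved in Section \ref{s5}. There we follow \cite{IS} in writing $\sA$ as a
cup-product of Kummer classes on two elliptic curves, and in using formal groups and,
for $\ell=5$, the eigenspaces of complex multiplication. The duplication formula
replaces Tate's algorithm and the computer calculations, and one valuation replaces
the study of $3$-division fields.

\section{Splitting the cohomology}\label{s2}

Let $K=\Q(i)\subset\ov\Q\subset\C$ and $\O=\Z[i]$. The group $G=\mu_4^4/\mu_4$ of order $64$
acts on $\ov D$ by scaling the coordinates. The product of the four entries is a character
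$\det:G\to\mu_4$.

Let $\Phi=0$ be the equation of $D$, and let $\Omega$ be the standard generator of
$\H^0(\P^3,\Omega^3(4))$. By Griffiths' description of the cohomology of a hypersurface
\cite[Cor.~6.12]{V}, the primitive part of $\H^{2-q,q}(D_\C)$ has a basis given by the residues
of $M\Omega/\Phi^{q+1}$, where $M$ runs over the monomials of degree $4q$ with all exponents
at most $2$. The group $G$ acts on such a form as it acts on $xyzwM$. These characters
are distinct and non-trivial, while the hyperplane class is invariant. Therefore

\smallskip
(a) no character of $G$ occurs in $\H^2(D(\C),\C)$ more than once;

(b) the eigenspaces of $\det$ and $\det^{-1}$ are $\H^{2,0}$ and $\H^{0,2}$.
\smallskip

Consider the idempotent
$$e=\frac1{64}\sum_{\sigma\in G}\big(\det(\sigma)+\det(\sigma)^{-1}\big)\sigma\ \in\ \Z[1/2][G].$$
Put $H=\H^2(D(\C),\Z(1))\otimes\Z[1/2]$ and $T=eH$. Since $D(\C)$ is simply connected,
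its integral cohomology is torsion-free. By (b), $T$ is a free $\O[1/2]$-module of rank $1$,
where the module structure is such that $\sigma^*$ is multiplication by $\det(\sigma)$.

\begin{lem}\label{split}
For odd $n$ we have isomorphisms of $\Ga_\Q$-modules
$$\H^2(\ov D,\mu_n)=\Pic(\ov D)/n\oplus T/n,\qquad \Br(\ov D)_n=T/n.$$
The action of $\Ga_K$ on $T/n$ is $\O$-linear, and complex conjugation acts antilinearly.
\end{lem}
{\em Proof.} By (b) we have $(1-e)H\otimes\C=\H^{1,1}$, so the Lefschetz theorem on
$(1,1)$-classes gives $(1-e)H=\Pic(\ov D)\otimes\Z[1/2]$. Thus $e$ splits
$\H^2(\ov D,\mu_n)=H/n$ as stated. The group $\Ga_K$ fixes the elements of $G$ and complex
conjugation inverts them. This proves the last assertion and shows that $e$ commutes
with $\Ga_\Q$. The Kummer sequence identifies the second summand with $\Br(\ov D)_n$. $\Box$

\begin{prop}\label{descent}
The natural map $\big(\Br(D)/\Br_0(D)\big)_{\rm odd}\to\Br(\ov D)^{\Ga_\Q}_{\rm odd}$
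is an isomorphism.
\end{prop}
{\em Proof.} For odd $n$ we have $\H^1(\ov D,\mu_n)=0$ and $\H^3(\Q,\mu_n)=0$.
By the Hochschild--Serre spectral sequence, $\H^2(D,\mu_n)$ maps onto
$\H^2(\ov D,\mu_n)^{\Ga_\Q}$. This group maps onto $\Br(\ov D)_n^{\Ga_\Q}$
by Lemma \ref{split}, which proves surjectivity.

The kernel of $\Br(D)/\Br_0(D)\to\Br(\ov D)$ embeds in $\H^1(\Q,\Pic(\ov D))$.
The action of $\Ga_K$ on the lattice $\Pic(\ov D)$ has finite image and commutes with $G$.
By (a) it preserves each $G$-eigenline in $\Pic(\ov D)\otimes K$, and acts on it by
roots of unity in $K$, that is, through $\mu_4$. Hence $\Ga_\Q$ acts on this lattice
through a $2$-group, and $\H^1(\Q,\Pic(\ov D))$ is a $2$-group. $\Box$

\section{Frobenius and Gauss sums}\label{s3}

We can assume that $a,b,c,d$ are integers. Fix an odd prime $\ell$. By Lemma~\ref{split},
$\Ga_K$ acts on $T\otimes\Z_\ell$ by a character $\rho_D:\Ga_K\to(\O\otimes\Z_\ell)^*$.

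Let $p\equiv1\bmod4$ be a prime not dividing $\ell\Delta$, and let $\p$ be a prime of $\O$
above $p$. Then $D$ has good reduction at $\p$, so $\rho_D$ is unramified there. Let $\Frob_\p$
be a geometric Frobenius element. Define $\chi:\F_p^*\to\mu_4$ by
$\chi(u)\equiv u^{(p-1)/4}\bmod\p$. For a primitive $p$-th root of unity $\zeta$ put
$$g_j=\sum_{u\in\F_p^*}\chi(u)^j\zeta^u,\qquad \gamma=g_1/g_2.$$
We use the elementary facts that $g_1g_3=\chi(-1)p$, that $g_2^2=p$, and that
the Jacobi sum $J=g_1^2/g_2$ is an element of $\O$ of norm $p$, see \cite[Ch.~8]{IR}. They give
\begin{equation}\label{gamma}
\gamma^4=g_1^4/p^2=J/\bar J.
\end{equation}
The following lemma is Weil's calculation \cite{W}.

\begin{lem}\label{weil}
We have $\rho_D(\Frob_\p)=\chi(\Delta)^{-1}\gamma^4$.
\end{lem}
{\em Proof.} Let $F$ be the Frobenius endomorphism of the reduction of $D$. Apply the
Lefschetz trace formula to the maps $\sigma^{-1}F$ and average over $G$. For any embedding
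$K\subset\ov\Q_\ell$, we find that $F^*$ acts on the $\det$-eigenline in
$\H^2(\ov D,\ov\Q_\ell)$ by
$$N=\frac1{64}\sum_{\sigma\in G}\det(\sigma)\cdot\#\{L\in D(\ov\F_p):F(L)=\sigma L\}.$$
Because of the Tate twist, $\rho_D(\Frob_\p)=N/p$.

The quotient of $D$ by $G$ is the plane $u_1+u_2+u_3+u_4=0$, where
$(u_1,u_2,u_3,u_4)=(ax^4,by^4,-cz^4,-dw^4)$. The points $L$ counted in $N$ lie above
the $\F_p$-points of this plane. If a coordinate of $L$ is zero, then $\det$ is non-trivial on
the stabiliser of $L$, so $L$ contributes $0$. Otherwise the fibre through $L$ has $64$ points.
Each of them determines $\sigma$, and
$\det(\sigma)=(xyzw)^{p-1}=\chi(u_1u_2u_3u_4/\Delta)$. Summing over $u_j\in\F_p^*$, we obtain
$$(p-1)\chi(\Delta)N=\sum_{u_1+\dots+u_4=0}\chi(u_1u_2u_3u_4)
=\frac1p\sum_{t\in\F_p}\Big(\sum_{u\in\F_p^*}\chi(u)\zeta^{tu}\Big)^4=\frac{p-1}p\,g_1^4.$$
Now use (\ref{gamma}). $\Box$

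\begin{lem}\label{cong}
If $\ell=3$, then $\gamma^4\equiv\chi(-27)\bmod3$. If $\ell=5$, then
$\gamma^4\equiv\chi(5)\bmod5$.
\end{lem}
{\em Proof.} We may work in $\O[1/p,\zeta]$, which is free over $\O[1/p]$, and in which
$g_1,g_2,g_3$ are units. Modulo $\ell$ we have
$$g_j^\ell\equiv\sum_u\chi(u)^{j\ell}\zeta^{\ell u}=\chi(\ell)^{-j\ell}g_{j\ell},
\qquad\text{hence}\qquad\gamma^\ell\equiv\chi(\ell)^\ell g_\ell/g_2.$$
For $\ell=5$ this says that $\gamma^5\equiv\chi(5)\gamma$. For $\ell=3$ we multiply by
$\gamma$ and get $\gamma^4\equiv\chi(27)g_1g_3/g_2^2=\chi(-27)$. $\Box$

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{lem}\label{inv}
Let $n>1$ be a power of $\ell$. The group $\Br(\ov D)^{\Ga_\Q}$ has an element of order $n$
if and only if $\rho_D\equiv1\bmod n$. In this case $\Br(\ov D)_n^{\Ga_\Q}\simeq\Z/n$,
and $n$ is $3$ or $5$.
\end{lem}
{\em Proof.} Multiplication by $i$ interchanges the two eigenspaces of complex conjugation on
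$T/n\simeq(\Z/n)^2$, so both are cyclic of order $n$. If $\rho_D\equiv1\bmod n$, the
$\Ga_\Q$-invariants form one of these eigenspaces. Conversely, if $\beta$ is an invariant
element of order $n$, then $\beta$ and $i\beta$ generate $T/n$ and are fixed by $\Ga_K$.

Over $\ov\Q$ a diagonal substitution identifies $D$ with $D_1=[1,1,1,1]$. Its Galois
conjugates differ from it by elements of $G$, which act on $T$ through $\mu_4$.
Hence $\rho_D^4=\rho_{D_1}^4$. If $\rho_D\equiv1\bmod n$, then Lemma \ref{weil} for $D_1$
and (\ref{gamma}) show that $n$ divides $J^4-\bar J^4$ for every prime $p\equiv1\bmod4$ other than $\ell$.
A Gaussian integer of norm $5$ has fourth power $-7\pm24i$, and one of norm $13$ has fourth
power $-119\pm120i$. Thus $n$ divides $48$ if $\ell\neq5$, and $n$ divides $240$ if
$\ell=5$. $\Box$

\medskip

\noindent{\em End of proof of Theorem \ref{main}.} By Proposition \ref{descent} and Lemma
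\ref{inv}, it remains to decide when $\rho_D\equiv1\bmod\ell$ for $\ell=3$ and $\ell=5$.
Put $\epsilon_3=-27$ and $\epsilon_5=5$. Lemmas \ref{weil} and \ref{cong} give
$$\rho_D(\Frob_\p)\equiv\chi(\epsilon_\ell/\Delta)\bmod\ell.$$
Since $\mu_4$ injects into $(\O/\ell)^*$, the right hand side is congruent to $1$ exactly when
$\p$ splits completely in $K(\sqrt[4]{\epsilon_\ell/\Delta})$. The primes $\p$ in question
have density $1$. By Chebotarev's theorem, $\rho_D\equiv1\bmod\ell$ if and only if
$\epsilon_\ell/\Delta\in K^{*4}$.

If $u\in K^*$ and $u^4\in\Q$, then $u/\bar u\in\mu_4$, so $u$ is a rational multiple of a power
of $1+i$. As $(1+i)^4=-4$, we get $\Q^*\cap K^{*4}=\langle-4\rangle\Q^{*4}$.
This gives the two conditions of the theorem, which clearly exclude each other. $\Box$

\section{Proof of Theorem \ref{main2}}\label{s5}

\subsection{Preliminaries}

By Theorem \ref{main}, $\ell$ is $3$ or $5$, and it suffices to treat one element of
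$\Br(D)_\ell\setminus\Br_0(D)$. We construct it by a variant of \cite[\S5.1]{IS}. The underlying
relation between Fermat surfaces and products of curves is classical, cf.\ \cite{SK}.

Let $E^m$ be the curve $Y^2=X^3-mX$, on which $\O$ acts by $[i](X,Y)=(-X,iY)$.
The $\O/\ell$-module $E^m_\ell$ is free of rank $1$. We write $\delta$ for the Kummer map
$E^m(k)\to\H^1(k,E^m_\ell)$, and $\cup$ for the cup-product defined by the Weil pairing.
Put $E=E^1$ and $A=E\times E^\Delta$. The K\"unneth formula gives
$$\Br(\ov A)_\ell=\Hom(E^\Delta_\ell,E_\ell)\big/\big(\Hom(\ov{E^\Delta},\ov E)/\ell\big),$$
and the class of a $\Ga_\Q$-homomorphism $\varphi$ comes from the element $\sC\in\Br(A)_\ell$
whose value at a point $(P,Q)$ is $\delta(P)\cup\varphi_*\delta(Q)$, see
\cite[Lemma 3.1, Prop.~3.3]{SZ}. Homomorphisms of the curves induce exactly the $\O$-linear
maps, so $\Br(\ov A)_\ell$ is identified with the module of antilinear maps.

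Let $Z$ be the surface $r(r-1)s(s-1)=\Delta\tau^4\neq0$. Put $f=ax^4+by^4$, and let $U\subset D$
be given by $xyzwf\neq0$. Define $U\to Z$ and $A\dashrightarrow Z$ by
$$(r,s,\tau)=\Big(\frac{ax^4}f,\frac{cz^4}f,\frac{xyzw}f\Big),\qquad
(r,s,\tau)=\Big(\frac{X^3}{Y^2},\frac{X'^3}{Y'^2},\frac{XX'}{YY'}\Big).$$
The extension $\ov\Q(D)/\ov\Q(Z)$ is Galois with group $\Ker(\det)$, of order $16$. The extension
$\Q(A)/\Q(Z)$ has degree $4$ and is generated by $X/Y$, a fourth root of $r(r-1)$.
Restriction and corestriction preserve unramified Brauer classes, and both restrictions
are injective on $\ell$-torsion. Since $\Ker(\det)$ acts trivially on $\Br(\ov D)_\ell=T/\ell$,
corestriction to $\ov\Q(Z)$ is injective on this group. Thus the $\Ga_\Q$-module
$\Br(\ov D)_\ell$ embeds in $\Br(\ov A)_\ell$, and there is a non-zero antilinear
$\Ga_\Q$-homomorphism $\varphi:E^\Delta_\ell\to E_\ell$. Its kernel is stable under $\O$ and
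complex conjugation, so $\varphi$ is an isomorphism.

Over $Z$ put $m=r(r-1)$ and $m'=s(s-1)$, and consider the points
$$P=(r,r)\in E^m,\qquad Q=(s,s)\in E^{m'}.$$
Choose $t$ with $t^4=m$ and put $t'=\tau/t$, so that $m'=\Delta t'^4$. The map
$(X,Y)\mapsto(X/t^2,Y/t^3)$ and its analogue for $t'$ identify $E^m$ with $E$ and
$E^{m'}$ with $E^\Delta$. Replacing $t$ by $it$ changes these identifications by $[i]$ and $[-i]$.
By antilinearity, $\varphi$ therefore descends to an isomorphism $E^{m'}_\ell\to E^m_\ell$ over $Z$,
which we also call $\varphi$. Let
\begin{equation}\label{cup}
\sB=\delta(P)\cup\varphi_*\delta(Q)\in\Br(Z)_\ell.
\end{equation}
The restriction of $\sB$ to $\Q(A)$ is $\sC$. Hence $\sB$ is unramified and is non-zero
over $\ov\Q(Z)$. Its pullback to $U$ thus extends to an element of
$\Br(D)_\ell\setminus\Br_0(D)$, which we take as $\sA$.

The map $\ev_{\sA,p}$ is locally constant, and is given by (\ref{cup}) on the dense subset $U(\Q_p)$.
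Multiplying $w$ by an element of $\mu_4$ multiplies $t'$ by that element. In particular,
changing the sign of $w$ changes the sign of $\sA$. So $\ev_{\sA,p}$ vanishes at the points with $w=0$.

\subsection{Proof of (i)}

As in \cite{I}, we pass to an extension of degree a power of $2$. Let $p\neq\ell$ and
$L\in U(\Q_p)$. The degree of $k=\Q_p(i,E^m_\ell)$ over $\Q_p$ divides $2|(\O/\ell)^*|$, which is
$16$ or $32$. Both $E^m$ and $E^{m'}$ have integral $j$-invariant and have all their $\ell$-torsion
defined over $k$. Hence they have good reduction over $k$ \cite[\S2, Cor.~3]{ST}.
The classes $\delta(P)$ and $\delta(Q)$ are then unramified over $k$, so (\ref{cup}) vanishes
over $k$. As $[k:\Q_p]$ is prime to $\ell$, we get $\sA(L)=0$. $\Box$

\subsection{Points over $\Q_\ell$}

From now on $p=\ell$, and $v$ is the valuation of $\ov\Q_\ell$ with $v(\ell)=1$.
Before constructing $\sA$ we normalise the equation of $D$.

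\begin{lem}\label{cases}
After permuting and rescaling the variables and rescaling the equation over $\Q$, we have
$v(a)=v(b)=0$ and one of the following, where congruences are modulo $\ell$:

{\rm (1)} $v(c)=(\ell-1)/2$, $v(d)=(\ell+1)/2$ and $a\equiv-b$;

{\rm (2)} $\ell=5$, $v(c)=0$, $v(d)=1$ and $a\equiv-b$;

{\rm (3)} $\ell=5$, $v(c)=0$, $v(d)=1$, $a\equiv b$ and $c\equiv2a$;

{\rm (4)} $\ell=3$, $v(c)=0$ and $v(d)=3$.

\noindent The exceptional case of Theorem \ref{main2} is {\rm (4)}. In the other cases
$\ev_{\sA,\ell}$ takes the value $0$.
\end{lem}
{\em Proof.} By Theorem \ref{main}, $v(\Delta)\equiv\ell\bmod4$. This is odd, so two of the
four valuations agree modulo $4$, and we arrive at the listed valuations. The congruences
follow from $D(\Q_\ell)\neq\emptyset$, because fourth powers of units are $1$ modulo $\ell$.
Indeed, in (1) the terms $ax^4$ and $by^4$ must cancel to leading order. If $\ell=5$ and $v(c)=0$,
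then two or three of $a,b,-c$ add up to $0$ modulo $5$, and three non-zero residues with sum $0$
cannot be distinct. Finally, Hensel's lemma gives a point with $w=0$ in cases (1)--(3). $\Box$

\medskip

For $L\in U(\Q_\ell)$ we have $m=-abx^4y^4/f^2$. Thus $v(m)$ is even and $v(m')$ is odd.
If $\ell=5$, then $m$ is a square.

For $R\in E^m(\Q_\ell)$ put $h(R)=m/X(R)^2\in\P^1(\Q_\ell)$, and call
$\dep(R)=v(h(4R))$ the {\em depth} of $R$. We use the same definitions for $E^{m'}$.
A finite depth on $E^m$ is even. With $h=h(R)$, the duplication formula reads
$h(2R)=16h(1-h)^2/(1+h)^4$. Applying it twice gives
\begin{equation}\label{depth}
\dep(R)=\begin{cases}
|v(h)|&\text{if }v(h)\neq0,\\
2v(1-h)&\text{if }v(1-h)>0,\\
4v(1+h)&\text{if }v(1+h)>0.
\end{cases}
\end{equation}
One of these cases always occurs, on both curves. This is clear for $\ell=3$. For $\ell=5$ it holds
because any finite non-zero value of $h$ is a square or has odd valuation.
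So all depths are positive.

We have $h(P)=-by^4/(ax^4)$, $1-h(P)=f/(ax^4)$ and $h(Q)=-dw^4/(cz^4)$.
Hence (\ref{depth}) gives the following table, where $*$ is a unit supplied by Hensel's lemma.
In case (3) we choose $y\in\{1,2\}$ with $v(a-by^4)=1$.
$$\begin{array}{c|c|c|c}
\text{case}&L&\dep(P)&\dep(Q)\\ \hline
(1)&(*,1,1,1)&\ell-1&1\\
(2)&(*,1,5,1)&2&3\\
(3)&(1,y,*,1)&4&1
\end{array}$$

\begin{lem}\label{line}
Let $L$ be a point from the table. Then $E^m(\Q_\ell)$ and $E^{m'}(\Q_\ell)$ have no
$\ell$-torsion, and $\delta(P)$ and $\delta(Q)$ are non-zero. If $\sA(L)=0$, then
$\varphi_*\delta(Q)$ is a multiple of $\delta(P)$.
\end{lem}
{\em Proof.} Let $R$ be a $\Q_\ell$-point of either curve, and identify this curve with $E$ over
$\ov\Q_\ell$. Then $4R$ lies in the formal group of $E$, and its parameter $u=-X/Y$ has valuation
$\dep(R)/4$. Multiplication by $\ell$ commutes with $u\mapsto iu$, so it is given by a series in
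$\ell u+u^5\Z[[u]]$. Therefore $\dep(\ell R)\geq5$, and $\dep(\ell R)=\dep(R)+4$ if $\dep(R)>1$.

The first statement shows that $P$ and $Q$ are not divisible by $\ell$. The second shows that
$E^m(\Q_\ell)$ has no point of order $\ell$, since such a point would have finite even depth.
The same follows for $E^{m'}$ by means of $\varphi$. Thus $E^m(\Q_\ell)/\ell$ has order $\ell$
and is generated by $P$. By Tate duality its image in $\H^1(\Q_\ell,E^m_\ell)$ is its own
orthogonal complement \cite[I.3]{M}, which gives the last claim. $\Box$

\subsection{Proof of (ii) for $\ell=5$}

Take $L$ from the table and fix $i\in\Z_5$ with $i^2=-1$. For either curve, the $5$-adic logarithm
maps the group of $\Q_5$-points onto a lattice in $\Q_5$ and turns $[i]$ into multiplication by $i$.
Its kernel is finite, of order prime to $5$ by Lemma \ref{line}. Hence $[i]$ acts on $\delta(P)$ and
$\delta(Q)$ by the scalar $i\in\F_5^*$, and on $\varphi_*\delta(Q)$ by $-i$.
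So $\varphi_*\delta(Q)$ is not a multiple of $\delta(P)$, and $\sA(L)\neq0$ by Lemma \ref{line}.

Multiplying $w$ by the elements of $\mu_4$ gives the values
$\delta(P)\cup\varphi_*\delta([i^j]Q)=i^j\sA(L)$ for $j=0,1,2,3$. These are all the non-zero values,
and $0$ is attained by Lemma \ref{cases}. $\Box$

\subsection{Proof of (ii) for $\ell=3$}

For $L\in U(\Q_3)$ put $k=\Q_3(i,t,\sqrt[4]\Delta,E_3)$. The degree $[k:\Q_3]$ is a power of $2$,
and over $k$ we identify both curves with $E$. The Weil pairing with a non-zero point $S\in E_3$
defines a map $\kappa_S:\H^1(k,E_3)\to k^*/k^{*3}$.

\begin{lem}\label{unit}
If $R$ is $P$ or $Q$, then $\kappa_S\delta(R)$ is represented by $1+\alpha$, where
$v(\alpha)=(2\,\dep(R)+3)/8$.
\end{lem}
{\em Proof.} We have $\delta(R)=\delta(4R)$. If $4R=0$, take $\alpha=0$. Otherwise write
$4R=(X_0,Y_0)$, so that $v(X_0)=-\dep(R)/2$ and $v(Y_0)=-3\,\dep(R)/4$.

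Let $Y=\lambda X+\nu$ be the tangent to $E$ at $S$, and let $\xi=X(S)$. From $3\xi^4-6\xi^2-1=0$ we get
$v(\xi)=-1/4$. The identity $X^3-X-(\lambda X+\nu)^2=(X-\xi)^3$ gives $\lambda^2=3\xi$ and
$\nu^2=\xi^3$, so $v(\lambda)=3/8$ and $v(\nu)=-3/8$.

The function $Y-\lambda X-\nu$ has divisor $3(S)-3(0)$. By the usual description of the Kummer map
\cite[X.1]{S}, the class $\kappa_S\delta(4R)$ is the ratio of the values of this function at
$4R+(0,0)=(-1/X_0,Y_0/X_0^2)$ and at $(0,0)$. This ratio is $1+\alpha$ with
$\alpha=-(Y_0/X_0^2+\lambda/X_0)/\nu$, which has the stated valuation. $\Box$

\medskip

{\em Case} (1). Take $L$ from the table and suppose that $\sA(L)=0$. Then
$\varphi_*\delta(Q)=\pm\delta(P)$ by Lemma \ref{line}, so $\kappa_{S'}\delta(Q)=\kappa_S\delta(P)$
for some non-zero $S,S'\in E_3$. By Lemma \ref{unit} we obtain
$(1+\beta)/(1+\alpha)=(1+\theta)^3$ with $\theta\in k$, $v(\alpha)=7/8$ and $v(\beta)=5/8$.
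This forces $v(\theta)=5/24$, which is impossible because $[k:\Q_3]$ is a power of $2$.
Hence $\sA(L)\neq0$. The values $-\sA(L)$ and $0$ are also attained, so $\ev_{\sA,3}$ is surjective.

\medskip

{\em Case} (4). Let $L$ be any point of $U(\Q_3)$. Then $v(h(P))$ is divisible by $4$, and
$v(1-h(P))\equiv v(cz^4+dw^4)\equiv0$ or $3\bmod4$. By (\ref{depth}) we have $\dep(P)\geq4$.
By Lemma \ref{unit}, the restriction of $\sA(L)$ to $k$ is a linear combination of cubic Hilbert
symbols $(1+\beta,1+\alpha)$ with $v(\alpha\beta)\geq2$.

These symbols vanish by a standard argument, cf.\ \cite[\S4]{BK}. We can assume $\alpha\neq0$.
Put $\omega=-\alpha(1+\beta)$. Then $(1-\omega)/(1+\alpha)$ is a cube, as is every element of $k$
of the form $1+\eta$ with $v(\eta)>3/2$. Using the Steinberg relation twice, we get
$$0=(\omega,1-\omega)=(-\alpha,1+\alpha)+(1+\beta,1+\alpha)=(1+\beta,1+\alpha).$$
Thus $\sA(L)=0$, and Theorem \ref{main2} is proved. $\Box$

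\medskip

\noindent{\em Proof of Corollary \ref{main3}.} We can assume that the group in Theorem \ref{main}
is non-zero, so it is generated by our element $\sA$. This element vanishes at all real points and at
all $\Q_p$-points for $p\neq\ell$. It vanishes at some $\Q_\ell$-point, and it vanishes at all of them
exactly in the exceptional case. $\Box$

\end{document}
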